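\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rbb}{{\mathbb R}}

\title{Hot spots in L-shaped domains by monotone projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hatcher's theorem that every second Neumann eigenfunction of an L-shaped domain is strictly monotonic in both coordinate directions, has no critical points away from the vertices, and attains its extrema only at the two diametric vertices. After a choice of sign, we show that the monotone function nearest to the eigenfunction in $L^2$ is again an eigenfunction, and then that the two coincide. The argument rests on a comparison lemma for an ordinary differential equation. It needs no expansion at the non-convex vertex, no analysis of nodal sets, and no comparison of eigenvalues.
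\end{abstract}

\maketitle

\section{Introduction}
Let $P\subseteq\Rbb^2$ be a bounded polygon, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2(P)$. A Neumann eigenfunction with eigenvalue $\mu$ is a non-zero $u\in H^1(P)$ such that
\begin{equation}\label{weakeqn}
    \langle\nabla u,\nabla\phi\rangle=\mu\langle u,\phi\rangle\quad\text{for all }\phi\in H^1(P).
\end{equation}
The eigenvalues are $0=\mu_1<\mu_2\leq\cdots$. By Rayleigh's principle, a non-zero $w\in H^1(P)$ is an eigenfunction for $\mu_2$, or a \textit{second Neumann eigenfunction}, exactly when $\int_Pw=0$ and $\|\nabla w\|^2\leq\mu_2\|w\|^2$. Even reflection extends an eigenfunction across the interior of each edge as a smooth solution of $-\Delta u=\mu u$, so it makes sense to ask for critical points there. Eigenfunctions are also continuous on $\overline P$ (see, e.g., \cite[Theorem 3.14]{nittka}), which gives meaning to their values at the vertices.

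Rauch's hot spots conjecture predicts that a second Neumann eigenfunction takes its largest and smallest values on the boundary alone; see \cite{banuelosburdzy} for its early history. OpenAI \cite{openai} recently proved it for smooth simply connected planar domains. Building on that work, Ba\~nuelos \cite{banuelos} proved it for simply connected planar Lipschitz domains, and Li \cite{li} excluded interior critical points on these domains. For L-shaped domains, an earlier theorem of Hatcher \cite{hatcher} says more: it determines the signs of both partial derivatives, excludes critical points on the edges, and locates the extrema. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{L-shaped domains}
We follow the terminology of \cite{hatcher}.

\begin{defn}[L-shaped domains]\label{Ldef}
    Given positive numbers $a_1,a_2,a_3,a_4$, the set
    $$L=\big((0,a_1+a_2)\times(0,a_3)\big)\cup\big((0,a_1)\times(0,a_3+a_4)\big)$$
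    is a \textit{canonically embedded L-shaped domain}. Its \textit{diametric vertices} are $(a_1+a_2,0)$ and $(0,a_3+a_4)$. An \textit{L-shaped domain} is any isometric copy of such a set.
\end{defn}

The Neumann problem is invariant under isometries, so it is enough to consider canonically embedded domains.

\begin{thm}[{\cite[Theorem 1.2]{hatcher}}]\label{mainthm}
    Let $u$ be any second Neumann eigenfunction of a canonically embedded L-shaped domain $L$. After replacing $u$ by $-u$ if necessary, we have
    $$\partial_xu>0\quad\text{and}\quad\partial_yu<0\quad\text{in }L.$$
    The gradient of $u$ vanishes neither in $L$ nor in the interior of any edge. The only local maximum of $u$ in $\overline L$ is $(a_1+a_2,0)$, and the only local minimum is $(0,a_3+a_4)$.
\end{thm}

The hot spots conjecture for these domains is a case of the theorem of Atar and Burdzy on lip domains \cite{lipdomains}, which is proved by coupling reflected Brownian motions. Rohleder's analytic proof for lip domains \cite{rohleder} requires eigenfunctions to lie in $H^2$, and this fails on $L$. The simplest previous proof of Theorem \ref{mainthm} that we know of is Hatcher's. It combines a Bessel expansion at the non-convex vertex, the structure of the nodal sets of $\partial_xu$ and $\partial_yu$, a theorem of Judge and Mondal on critical sets, and an inequality between $\mu_2$ and a mixed Dirichlet-Neumann eigenvalue. We use none of these ingredients. We also make no assumption on the multiplicity of $\mu_2$, and so we recover the following result of \cite{lipdomains} and \cite{hatcher}.

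\begin{coro}\label{simple}
    On every L-shaped domain, $\mu_2$ has multiplicity one.
\end{coro}

\subsection{The nearest monotone function}
To see that a first Dirichlet eigenfunction has one sign, one checks that its positive part also minimizes the Rayleigh quotient. The positive part is the nearest non-negative function in $L^2$. We run the same argument with the nearest \textit{monotone} function. The energy inequality that this requires can be proved one variable at a time. It therefore reduces to a statement about intervals, in which the corner plays no role.

Several of the ideas involved are known. That the Neumann heat flow on suitable domains preserves a cone of monotone functions was shown probabilistically by Ba\~nuelos and Burdzy \cite{banuelosburdzy} and Atar \cite{atar}; see \cite{grids} for a recent analogue on grids. Preserving an order by updating one coordinate at a time is familiar from monotone Markov chains \cite[Chapter 22]{levinperes}. The passage from the invariance of a convex set to an inequality for its nearest point map is due to Brezis \cite{brezis} and Ouhabaz \cite{ouhabaz}, and we reprove the case we need in Proposition \ref{energy}. Projection onto a cone is an established substitute for the positive part in higher order problems \cite[Section 3.1]{ggs}. Finally, the minimum principle is applied to partial derivatives in \cite{rohleder} much as in Lemma \ref{strict} below. Our contribution is to combine these ideas in a direct proof that applies to every second eigenfunction.

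\section{Some preparatory results}\label{technical}
In this section we define the cone of monotone functions and prove three elementary lemmas. From now on $L$ is canonically embedded. Its horizontal slice at height $y$ is the interval $(0,\ell(y))$, where $\ell(y)=a_1+a_2$ for $y<a_3$ and $\ell(y)=a_1$ for $y\geq a_3$. Note that $\ell(y)$ is non-increasing in $y$.

\begin{defn}[The monotone cone]\label{Kdef}
    A function $f:L\to\Rbb$ is \textit{monotone} if it is non-decreasing in $x$ and non-increasing in $y$. Let $K$ be the closure in $L^2(L)$ of the set of bounded monotone Borel functions. Then $K$ is a closed convex cone containing the constants.
\end{defn}

The two variables play symmetric roles. Indeed, the mirror image of $L$ in the line $y=x$ is again canonically embedded, and the $L^2$-isometry $f(x,y)\mapsto-f(y,x)$ carries $K$ onto the corresponding cone of the mirror image. This is what we mean by ``symmetry'' below.

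\begin{lem}\label{smooth}
    A function $f\in C^1(L)\cap L^2(L)$ lies in $K$ if and only if $\partial_xf\geq0$ and $\partial_yf\leq0$.
\end{lem}
\begin{proof}
    If these inequalities hold, then the truncations $\max\{-n,\min\{f,n\}\}$ are monotone and converge to $f$ in $L^2(L)$. Conversely, let $0\leq\phi\in C_c^\infty(L)$. The inequalities $\langle f,\partial_x\phi\rangle\leq0\leq\langle f,\partial_y\phi\rangle$ hold for bounded monotone Borel functions $f$, and hence for all $f\in K$. Now integrate by parts.
\end{proof}

For eigenfunctions, the inequalities are strict.

\begin{lem}\label{strict}
    Let $w\in K$ be a second Neumann eigenfunction. Then $\partial_xw>0$ in $L$ and in the interior of each horizontal edge, and $\partial_yw<0$ in $L$ and in the interior of each vertical edge.
\end{lem}
\begin{proof}
    The functions $\partial_xw$ and $-\partial_yw$ are non-negative solutions of $-\Delta f=\mu_2f$, so they are superharmonic. By the strong minimum principle, each is either positive or identically zero in $L$.

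    Suppose that $\partial_xw\equiv0$. Then $\partial_yw$ is constant on each horizontal slice. Letting $y\uparrow a_3$ and using the Neumann condition on the edge $(a_1,a_1+a_2)\times\{a_3\}$, we find that $\partial_yw$ vanishes on $(0,a_1)\times\{a_3\}\subseteq L$. Hence $\partial_yw\equiv0$ and $w$ is constant, which is impossible. Thus $\partial_xw>0$ in $L$.

    When $w$ is reflected evenly over a horizontal edge, so is $\partial_xw$. In a small disk centered at an interior point of that edge, $\partial_xw$ is therefore non-negative, superharmonic, and not identically zero. So it is positive there. The statements about $\partial_yw$ follow by symmetry.
\end{proof}

The last lemma concerns an ordinary differential equation. Fix $\eps>0$. For $\ell>0$ and $g\in L^2(0,\ell)$, let $R_\ell g$ be the unique solution $v\in H^2(0,\ell)\subseteq C^1[0,\ell]$ of
$$v-\eps v''=g,\qquad v'(0)=v'(\ell)=0.$$
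Explicitly, with $k=\eps^{-1/2}$,
\begin{equation}\label{green}
    (R_\ell g)(x)=\frac{k}{\sinh(k\ell)}\int_0^\ell\cosh\big(k\min\{x,s\}\big)\cosh\big(k\ell-k\max\{x,s\}\big)\,g(s)\,ds.
\end{equation}

\begin{lem}\label{interval}
    Let $g\in L^2(0,\ell)$ be non-decreasing.
    \begin{enumerate}
        \item The function $R_\ell g$ is non-decreasing.
        \item If $0<m\leq\ell$ and $h\in L^2(0,m)$ satisfies $h\leq g$ on $(0,m)$, then $R_mh\leq R_\ell g$ on $(0,m)$.
    \end{enumerate}
\end{lem}
\begin{proof}
    Let $v=R_\ell g$, and suppose that $(\alpha,\beta)$ is a component of the open set $\{v'<0\}$. Since $v'(0)=v'(\ell)=0$, we have $v'(\alpha)=v'(\beta)=0$. On $(\alpha,\beta)$ the function $\eps v''=v-g$ is decreasing, so $v'$ is concave there and hence non-negative. This contradiction proves the first statement.

    For the second, let $z=R_mh-v$ on $[0,m]$. Then $z\leq\eps z''$ and $z'(0)=0$, and the first statement gives $z'(m)=-v'(m)\leq0$. Multiplying by $z_+=\max\{z,0\}$ and integrating by parts, we get
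    $$\int_0^mz_+^2\leq\eps\int_0^mz''z_+=\eps z'(m)z_+(m)-\eps\int_{\{z>0\}}(z')^2\leq0.$$
    Thus $z\leq0$.
\end{proof}

\section{An energy inequality}\label{energyineq}
Since $K$ is closed and convex, each $u\in L^2(L)$ has a unique nearest point $w\in K$, and
\begin{equation}\label{nearest}
    \langle u-w,f-w\rangle\leq0\quad\text{for all }f\in K.
\end{equation}
We control the energy of $w$ by taking $f$ to be a smoothing of $w$ in a single variable.

\begin{prop}\label{energy}
    Let $u\in H^1(L)$, and let $w$ be its nearest point in $K$. Then $w\in H^1(L)$ and
    $$\|\nabla w\|^2\leq\langle\nabla u,\nabla w\rangle.$$
\end{prop}
\begin{proof}
    By symmetry, it suffices to show that $\partial_xw\in L^2(L)$ and $\|\partial_xw\|^2\leq\langle\partial_xu,\partial_xw\rangle$. For $\eps>0$ and $f\in L^2(L)$, define $Rf$ slice by slice:
    $$(Rf)(\cdot,y)=R_{\ell(y)}\big(f(\cdot,y)\big).$$
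    By formula \eqref{green}, $R$ and $\partial_xR$ are bounded operators on $L^2(L)$, and $R$ sends bounded Borel functions to bounded Borel functions.\footnote{The function $Rf$ may jump across the line $y=a_3$. This does no harm, since we never differentiate it in $y$.} If such a function $f$ is monotone, then so is $Rf$. Indeed, $Rf$ is non-decreasing in $x$ by the first part of Lemma \ref{interval}. If $y<y'$, then $\ell(y')\leq\ell(y)$ and $f(\cdot,y')\leq f(\cdot,y)$ on $(0,\ell(y'))$, so $(Rf)(\cdot,y')\leq(Rf)(\cdot,y)$ there by the second part. Taking closures, we obtain $R(K)\subseteq K$.

    In particular, $v:=Rw$ lies in $K$. The restriction of $u$ to almost every horizontal slice is in $H^1$. We may therefore multiply the equation $-\eps\partial_x^2v=w-v$ by $u-v$ and integrate by parts along slices. Together with \eqref{nearest}, this gives
    $$\eps\langle\partial_xv,\partial_xu-\partial_xv\rangle=\langle w-v,u-v\rangle=\|w-v\|^2-\langle u-w,v-w\rangle\geq\|w-v\|^2.$$
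    Equivalently,
    \begin{equation}\label{epsineq}
        \|\partial_xv\|^2+\eps^{-1}\|w-v\|^2\leq\langle\partial_xu,\partial_xv\rangle.
    \end{equation}
    By the Cauchy-Schwarz inequality, $\|\partial_xv\|\leq\|\partial_xu\|$, and hence $\|w-v\|^2\leq\eps\|\partial_xu\|^2$. As $\eps\to0$, then, $v\to w$ in $L^2(L)$ while $\partial_xv$ stays bounded in $L^2(L)$. It follows that $\partial_xw\in L^2(L)$ and that $\partial_xv\to\partial_xw$ weakly. Since the norm is weakly lower semicontinuous, \eqref{epsineq} yields $\|\partial_xw\|^2\leq\langle\partial_xu,\partial_xw\rangle$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
We now show that a second Neumann eigenfunction, taken with the correct sign, is its own nearest point in $K$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
    We first choose the sign. Pick $\psi\in C_c^\infty(L)$ with $\langle u,\psi\rangle\neq0$. By Lemma \ref{smooth}, both $C(x-y)$ and $C(x-y)+\psi$ lie in $K$ when the constant $C$ is large, and $u$ cannot be orthogonal to both. Replacing $u$ by $-u$ if necessary, we thus have $\langle u,f\rangle>0$ for some $f\in K$.

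    Let $w$ be the nearest point to $u$ in $K$. Inequality \eqref{nearest} shows that $w\neq0$, and also that
    \begin{equation}\label{orthogonal}
        \langle u-w,g\rangle=0\quad\text{whenever }w+g\in K\text{ and }w-g\in K.
    \end{equation}
    Taking $g=1$ gives $\int_Lw=\int_Lu=0$, and taking $g=w$ gives $\langle u,w\rangle=\|w\|^2$. By Proposition \ref{energy} and \eqref{weakeqn},
    $$\|\nabla w\|^2\leq\langle\nabla u,\nabla w\rangle=\mu_2\langle u,w\rangle=\mu_2\|w\|^2.$$
    Hence $w$ is a second Neumann eigenfunction.

    Let $\phi\in C_c^\infty(L)$. By Lemma \ref{strict}, $\partial_xw$ and $-\partial_yw$ have positive lower bounds on the support of $\phi$. So $w\pm t\phi\in K$ for small $t>0$ by Lemma \ref{smooth}, and \eqref{orthogonal} gives $\langle u-w,\phi\rangle=0$. As $\phi$ was arbitrary, $u=w$. Lemma \ref{strict} now gives the signs of $\partial_xu$ and $\partial_yu$ and excludes critical points in $L$ and in the interior of each edge.

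    Lemma \ref{strict} and continuity also show that $u$ strictly increases as one moves right or down along any horizontal or vertical segment in $\overline L$. From each point of $\overline L$ except $(a_1+a_2,0)$, one can move right or down within $\overline L$. From each point except $(0,a_3+a_4)$, one can move left or up. These two vertices are therefore the only local maximum and the only local minimum, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
    Fix $p\in L$. By Theorem \ref{mainthm}, the linear map $u\mapsto\partial_xu(p)$ from the eigenspace of $\mu_2$ to $\Rbb$ is injective.
\end{proof}

\begin{remk}
    The number of non-convex vertices never enters the argument. Let $\ell$ be any positive, non-increasing, non-constant, right-continuous function on $[0,b)$ that takes finitely many values. The same proof gives Theorem \ref{mainthm} and Corollary \ref{simple} for the staircase polygon $\{(x,y):0<y<b,\ 0<x<\ell(y)\}$, with the extrema at $(\ell(0),0)$ and $(0,b)$. In Lemma \ref{strict}, any height at which $\ell$ jumps takes the place of $a_3$.
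\end{remk}

\end{document}
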